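\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}
\def\d{\mathrm{d}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\l{\lambda}
\def\sn{\operatorname{sn}}
\def\Ric{\mathrm{Ric}}

\begin{document}

\title{Conformal Killing $2$-forms with generic eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local structure of Riemannian manifolds of dimension $n\ge7$ carrying a conformal Killing $2$-form whose eigenvalues avoid finitely many explicit linear relations. Nothing is assumed about holonomy, curvature, symmetries or the differential of the form. If $n$ is even, then around a generic point either the conformal class contains a metric with reducible holonomy, or the metric and the form are given by explicit formulas, which include the orthotoric K\"ahler metrics and the Kerr--NUT--(A)dS metrics. If $n$ is odd, then after a conformal change either the metric is a product or a multiply warped product, or the form is closed. As an application, we remove the closedness assumption from the uniqueness theorem for Riemannian Kerr--NUT--(A)dS metrics in even dimensions $n\ge8$: the additional Einstein metrics are K\"ahler or conformal to products.
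\end{abstract}
\maketitle

\section{Introduction}

A $2$-form $\f$ on a Riemannian manifold $(M^n,g)$ is called {\em conformal Killing} \cite{ta,se} if there are a $3$-form $\tau$ and a $1$-form $K$ such that
\begin{equation}\label{ck}
\nabla_X\f=X\lrcorner\,\tau+X^\flat\wedge K
\end{equation}
for every vector $X$. It is closed when $\tau=0$, and is called {\em Killing} when $K=0$. The equation is invariant under the {\em conformal changes} $(g,\f)\mapsto(e^{2f}g,e^{3f}\f)$.

Because of this invariance, which holds in all degrees, a parallel form of one metric gives conformal Killing forms of all conformally related metrics. Moroianu \cite{m} used this to classify the conformal classes on compact manifolds which contain two metrics with non-generic holonomy. Here we study the converse question: what does a conformal Killing form impose on the conformal class, and how far is it from forcing a holonomy reduction?

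The known answers require additional hypotheses. One can prescribe the holonomy, as in \cite{ms1,ms2}. In the K\"ahler case this leads to Hamiltonian $2$-forms, classified by Apostolov, Calderbank and Gauduchon \cite{acg1}; those of maximal order define the {\em orthotoric} metrics. One can also assume that $\f$ is closed. This case was solved by Houri, Oota and Yasui \cite{hoy1,hoy2} and by Krtou\v s, Frolov and Kubiz\v n\'ak \cite{kfk}, and characterizes the Kerr--NUT--(A)dS metrics \cite{clp} among Einstein metrics. In dimension $4$ a generic conformal Killing $2$-form amounts to an ambik\"ahler structure \cite{acg2}, and Killing $2$-forms were classified by Gauduchon and Moroianu \cite{gm}. For the general equation in higher dimensions, the closest work is that of Mason and Taghavi-Chabert \cite{mt}. They studied the algebraic restrictions on the Weyl tensor, and proved that the almost complex structures defined by the eigenspaces of $\f$ are integrable, provided that certain components of $\d\f$ vanish.

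Our only hypothesis concerns the value of $\f$ at a point. Let $\pm i\l_1,\ldots,\pm i\l_m$, $m=[n/2]$, be its eigenvalues (together with $0$ if $n$ is odd). We say that $\f$ is {\em non-resonant} if
\begin{equation}\label{nr}
k_1\l_1+\cdots+k_m\l_m\ne0\qquad\text{for all }k\in\mathbb{Z}^m\text{ with }0<\textstyle\sum|k_\mu|\le4.
\end{equation}
This is an open, dense and conformally invariant condition on $2$-forms.

Theorem \ref{main} describes the non-resonant solutions of \eqref{ck} for $n\ge7$, locally on a dense open set and up to conformal change. For $n$ even, either $g$ has reducible holonomy, or $(g,\f)$ is one of the explicit pairs of Section \ref{sex}. Those of order at least two come in three types, built from the functions $x$, $\sinh x$ and $\sin x$, in analogy with the three types of ambitoric surfaces \cite{acg2}. The first type is K\"ahler, the second is conformal to the metrics of \cite{hoy2}, and the third is another real form of the second. For $n$ odd, either $g$ is a product or a multiply warped product, or $\f$ is closed. In particular, for even $n\ge8$ the condition on $\d\f$ in \cite{mt} holds automatically unless $g$ is conformal to a product. Theorem \ref{einstein} gives the application to Einstein metrics.

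The results are local. They do not cover resonant forms, such as the fundamental forms of nearly K\"ahler manifolds. In the product cases we do not classify the forms on factors of dimension at most six.

Here is an outline of the proof. Non-resonance makes the Weyl tensor invariant under the maximal torus determined by $\f$. If $\d\f$ has a component involving three different eigenspaces, the second Bianchi identity leaves two possibilities: these eigenspaces split off as a factor, or they lie in the nullity of a suitable modification of the Weyl tensor. In both cases we find a product metric in the conformal class. If $\d\f$ has no such component, the first derivatives of the eigenvalues satisfy a quadratic identity. It produces separating coordinates, in which the problem reduces to the subtraction formula for the sine function.

\section{Conformal Killing forms in an adapted frame}

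From now on $\f$ is non-resonant and $m\ge3$. Let $J=\{1,\ldots,m\}$ if $n$ is even and $J=\{0,1,\ldots,m\}$ if $n$ is odd. Locally, the tangent bundle is an orthogonal sum $\bigoplus_{\mu\in J}T_\mu$, where $T_0=\ker\f$, the other $T_\mu$ are oriented planes with area forms $\Omega_\mu$, and $\f=\sum\l_\mu\Omega_\mu$. Reversing the orientation of $T_\mu$ changes the sign of $\l_\mu$.

As in \cite{mt}, we use a complex eigenframe. Latin indices run over $\pm J$, and are called {\em separated} if their absolute values are pairwise distinct. Put $\l_{-a}=-\l_a$ and choose $e_a\in T_{|a|}\otimes\mathbb{C}$ with
$$\bar e_a=e_{-a},\qquad g(e_a,e_b)=\delta_{a,-b},\qquad\f(e_a,e_b)=i\l_a\delta_{a,-b}.$$
We write $\partial_a$ for the derivative along $e_a$, $\theta_a:=g(e_a,\cdot)$ and $\Gamma_{abc}:=g(\nabla_{e_a}e_b,e_c)$. With $\tau(e_a,e_b,e_c)=i\tau_{abc}$ and $K(e_a)=-iP_a$, equation \eqref{ck} reads
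$$(\l_b+\l_c)\Gamma_{abc}+\delta_{b,-c}\,\partial_a\l_b=\tau_{abc}-\delta_{a,-b}P_c+\delta_{a,-c}P_b.$$
Going through the possible coincidences of indices gives:

\begin{lemma}\label{frame}
Equation \eqref{ck} holds if and only if $P_a=\partial_a\l_a$ for $a\ne0$ and, for separated indices, $\tau_{a,b,-b}=\partial_a\l_b$ and
$$\Gamma_{abc}=\frac{\tau_{abc}}{\l_b+\l_c},\qquad\Gamma_{aab}=0\quad(a\ne0),\qquad s_{ab}:=\Gamma_{-b,a,b}=\frac{\partial_a\l_b+P_a}{\l_a+\l_b}.$$
\end{lemma}

Assume that \eqref{ck} holds. Set $p_{ab}:=s_{ab}+s_{a,-b}$ and $u_{ab}:=s_{ab}-s_{a,-b}$. Then
\begin{equation}\label{lin}
\l_ap_{ab}+\l_bu_{ab}=2P_a,\qquad\l_bp_{ab}+\l_au_{ab}=2\partial_a\l_b,
\end{equation}
and for $a,b\ne0$
\begin{equation}\label{pu}
p_{ab}=\partial_a\log|\l_a^2-\l_b^2|,\qquad u_{ab}=\partial_a\log\Big|\frac{\l_a+\l_b}{\l_a-\l_b}\Big|.
\end{equation}
For separated indices we have $\mathcal{L}_{e_a}g=p_{ab}\,g$ on $T_{|b|}$, and
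\begin{equation}\label{br}
g([e_{-b},e_b],e_a)=-u_{ab},\qquad g([e_a,e_b],e_c)=\frac{\l_a+\l_b+2\l_c}{(\l_a+\l_c)(\l_b+\l_c)}\,\tau_{abc}.
\end{equation}
The last coefficient is non-zero by \eqref{nr}. Since $u_{-a,b}=-\overline{u_{ab}}$, formulas \eqref{pu} and \eqref{br} show that for distinct $\mu,\nu>0$,
\begin{equation}\label{kill}
\text{the $T_\mu$-component of $[e_{-\nu},e_\nu]$ annihilates $\l_\mu/\l_\nu$.}
\end{equation}

Our statements concern a dense open subset of $M$. So whenever finitely many functions are introduced, we shrink $M$ and assume that each of them vanishes identically or nowhere.

\begin{defi}
A {\em linked triple} is a set $\{|a|,|b|,|c|\}\subset J$, where $a,b,c$ are separated and $\tau_{abc}\ne0$.
\end{defi}

By \eqref{br}, this notion and the vanishing of $u_{ab}$ are conformally invariant. If no linked triple contains both $|a|$ and $|b|\ne|a|$, then $[e_a,e_b]$ is a combination of $e_a$ and $e_b$.

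\section{Curvature identities}

Let $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The $2$-forms $R_{bc}:=g(R\,e_b,e_c)$ decompose as
\begin{equation}\label{dec}
R_{bc}=W_{bc}-S_b\wedge\theta_c-\theta_b\wedge S_c,
\end{equation}
where $W$ is the Weyl tensor, $S$ is the Schouten tensor and $S_b:=S(e_b,\cdot)$. The next lemma expresses the classical integrability condition of \eqref{ck} (cf. \cite{ta,mt}).

\begin{lemma}\label{weyl}
There are real functions $w_{bc}=w_{cb}=w_{-b,-c}$ and $k_b=k_{-b}$ such that
$$W_{bc}=w_{bc}\,\theta_b\wedge\theta_c\quad(|b|\ne|c|),\qquad W_{b,-b}=k_b\,\theta_b\wedge\theta_{-b}+\sum_{0<\nu\ne|b|}h_{b\nu}\,\theta_\nu\wedge\theta_{-\nu}\quad(b\neq0),$$
where $h_{bc}:=w_{b,-c}-w_{bc}$.
\end{lemma}

\begin{proof}
Differentiating \eqref{ck} gives
$$R_{X,Y}\f=Y\lrcorner\nabla_X\tau-X\lrcorner\nabla_Y\tau+Y^\flat\wedge\nabla_XK-X^\flat\wedge\nabla_YK.$$
Project this identity of $4$-tensors onto the algebraic Weyl tensors. Terms with a factor $g$ project to zero. So do the terms in $\nabla\tau$ and $S\otimes\f$, since the $\mathrm{GL}(n)$-modules $\Lambda^1\otimes\Lambda^3$ and $\mathrm{Sym}^2\otimes\Lambda^2$ do not contain the module of curvature tensors. What remains is $\f\cdot W=0$, where $\f$ acts as a derivation. Thus
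$$(\l_a+\l_b+\l_c+\l_d)\,W(e_a,e_b,e_c,e_d)=0,$$
and \eqref{nr} leaves only the stated components. The value of $h_{bc}$ is given by the first Bianchi identity.
\end{proof}

Note that $h_{bc}=h_{cb}=-h_{b,-c}$ and $h_{b0}=0$. Given real functions $x_b=x_{-b}$, we can replace $w_{bc}$ by $w_{bc}+x_b+x_c$ and $k_b$ by $k_b+2x_b$, and keep \eqref{dec} by changing the diagonal part of $S$. We call the result a {\em modified Weyl tensor}. The functions $h_{bc}$ are not affected.

Let $L:=\nabla\d+S$, acting on functions, with components $L_{ab}=L_{ba}$. We write $D_as_{bc}:=\partial_as_{bc}-\Gamma_{a,b,-b}\,s_{bc}$, and similarly for $p_{bc}$ and $u_{bc}$.

\begin{lemma}\label{ric}
Let $a,b,c$ be non-zero and separated.
\begin{itemize}
\item[$(i)$] If no linked triple contains $|a|$ and $|b|$, then $D_au_{ab}=-p_{ab}u_{ab}$ and $L_{aa}\l_a=L_{aa}\l_b=0$.
\item[$(ii)$] If moreover no linked triple contains $|a|$ and $|c|$, and $p_{ab}=p_{ac}$, then $u_{ab}=u_{ac}=0$.
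\item[$(iii)$] If there are no linked triples, then $L_{ab}\l_c=0$, $D_au_{bc}=-s_{a,-b}u_{bc}$, and
\begin{equation}\label{quad}
\l_cu_{ac}u_{bc}=\l_bu_{ab}u_{bc}+\l_au_{ac}u_{ba}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Computing $R_{ab}(e_a,e_{-b})$ from Lemma \ref{frame} and from \eqref{dec} gives
\begin{equation}\label{riccati}
D_as_{ab}+s_{ab}^2=-S(e_a,e_a),
\end{equation}
that is, $L_{aa}(\l_a+\l_b)=0$. Combine this with the same equation for $-b$.

$(ii)$ By \eqref{riccati}, $2D_ap_{ab}+p_{ab}^2+u_{ab}^2=-4S(e_a,e_a)$, so $u_{ab}^2=u_{ac}^2$. But $\l_bu_{ab}=\l_cu_{ac}$ by \eqref{lin}, and $\l_b^2\ne\l_c^2$.

$(iii)$ The component $R_{bc}(e_a,e_{-c})$ gives in the same way
\begin{equation}\label{mixed}
D_as_{bc}+s_{ac}s_{bc}-s_{b,-a}s_{ac}=-S(e_a,e_b).
\end{equation}
The function $F=\l_b+\l_c$ satisfies $\partial_bF=Fs_{bc}$ and $\partial_aF=(\l_a+\l_c)s_{ac}-(\l_a-\l_b)s_{a,-b}$. Hence
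$$L_{ab}F=(s_{bc}-s_{b,-a})(\partial_aF-Fs_{ac})=(\l_a-\l_b)Z_c,$$
where $Z_c:=(s_{ac}-s_{a,-b})(s_{bc}-s_{b,-a})$. Exchanging $a$ and $b$ and subtracting yields $L_{ab}(\l_b-\l_a)=2(\l_a-\l_b)Z_c$. Therefore $Z_c=Z_{-c}$, and so $L_{ab}\l_c=0$. The equality $Z_c=Z_{-c}$ reads
$$s_{ac}s_{bc}-s_{a,-c}s_{b,-c}=s_{a,-b}u_{bc}+s_{b,-a}u_{ac}.$$
Inserted in the difference of the equations \eqref{mixed} for $c$ and $-c$, it gives the formula for $D_au_{bc}$. It can also be written
$$(p_{ac}-p_{ab}+u_{ab})u_{bc}+(p_{bc}-p_{ba}+u_{ba})u_{ac}=0.$$
Eliminating the functions $p$ by \eqref{lin} and dividing by $\l_a+\l_b$ gives \eqref{quad}.
\end{proof}

Let $\varpi_{bc}:=g(\nabla e_b,e_c)$, so that $\d\theta_b=\sum_f\varpi_{b,-f}\wedge\theta_f$. For any modified Weyl tensor, the second Bianchi identity says that there are $2$-forms $C_b$ with
\begin{equation}\label{bianchi}
\d W_{bc}-\sum_f\big(\varpi_{b,-f}\wedge W_{fc}+\varpi_{c,-f}\wedge W_{bf}\big)=C_b\wedge\theta_c-\theta_b\wedge C_c.
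\end{equation}

\begin{lemma}
Let $a,b,c,d$ be separated, and put $z_f:=C_f(e_a,e_{-f})$. Then
\begin{align}
\partial_aw_{bc}+s_{ab}(w_{bc}-w_{-a,c})+s_{ac}(w_{bc}-w_{-a,b})&=z_b+z_c,\label{b1}\\
\partial_aw_{ab}+s_{ab}(w_{ab}-k_a-h_{ab})&=z_a+z_b&&(a\ne0),\label{b2}\\
(p_{ac}-p_{ab})h_{bc}+u_{ac}h_{ab}-u_{ab}h_{ac}&=0&&(b,c\ne0).\label{b3}
\end{align}
With $\gamma_a:=\Gamma_{abc}$, $\gamma_b:=\Gamma_{bca}$, $\gamma_c:=\Gamma_{cab}$ and $y:=C_a(e_b,e_c)$, we also have
\begin{align}
0&=\gamma_c(h_{ad}+h_{bd}),\label{t0}\\
y&=\gamma_b(w_{-c,d}-w_{ad})+\gamma_c(w_{-b,d}-w_{ad}),\label{t1}\\
y&=\gamma_b(w_{b,-c}-w_{ab})+\gamma_c(k_b-w_{ab}+h_{ab}),\label{t2}\\
y&=\gamma_b(w_{ac}-k_a)+\gamma_c(w_{ab}-k_a)-(\gamma_a+\gamma_c)h_{ab}-(\gamma_a+\gamma_b)h_{ac},\label{t3}
\end{align}
where $b\ne0$ in \eqref{t2} and $a\ne0$ in \eqref{t3}.
\end{lemma}

\begin{proof}
Write $(b,c\,|\,i,j,l)$ for the identity \eqref{bianchi} evaluated on $(e_i,e_j,e_l)$. By Lemmas \ref{frame} and \ref{weyl}, \eqref{b1} is $(b,c\,|\,a,-b,-c)$ and \eqref{b2} is $(a,b\,|\,a,-a,-b)$. The component $(b,-b\,|\,a,-c,c)$ reads
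$$\partial_ah_{bc}+p_{ac}h_{bc}+u_{ac}h_{ab}=0,$$
and \eqref{b3} follows by antisymmetrizing in $b,c$. The last four equations are, in this order, $(a,b\,|\,c,-d,d)$, $(a,d\,|\,b,c,-d)$, $(a,b\,|\,b,c,-b)$ and $(a,-a\,|\,a,b,c)$.
\end{proof}

\section{Two explicit constructions}\label{sex}

In this section $n=2m$. For $\mu,\nu\in J$ we regard $p_{\mu\nu}$ and $u_{\mu\nu}$ as the real $1$-forms which vanish on $T_\mu^\perp$ and take the values \eqref{pu} on $e_\mu$. By Lemma \ref{frame} and the Koszul formula, $\sum\l_\mu\Omega_\mu$ is conformal Killing without linked triples if and only if, for all $\mu\ne\nu$ and $X\in T_\mu$,
\begin{equation}\label{real}
\begin{gathered}
{[T_\mu,T_\nu]}\subset T_\mu\oplus T_\nu\quad\text{(mixed brackets)},\qquad\mathcal{L}_Xg=p_{\mu\nu}(X)\,g\ \text{ on }T_\nu,\\
\d\Omega_\mu=\sum_{\kappa\ne\mu}\big(p_{\kappa\mu}\wedge\Omega_\mu+u_{\mu\kappa}\wedge\Omega_\kappa\big).
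\end{gathered}
\end{equation}

In the following examples each $g_\nu$ is an arbitrary positive or negative definite metric on a surface, with area form $\omega_\nu$. We work on an open set where $g$ is positive definite.

\begin{ex}[order $1$]\label{ex1}
Let $F$ be a function of one variable $z$, let $y_2,\ldots,y_m$ be non-constant affine functions of $z$, and let $\eta$ be a connection form over the product of the surfaces with $\d\eta=2\sum y_\nu'\,\omega_\nu$. Set
$$g=\frac{\d z^2}{F}+F\eta^2+\sum_{\nu\ge2}(y_\nu^2-1)g_\nu,\qquad\f=\d z\wedge\eta+\sum_{\nu\ge2}y_\nu(y_\nu^2-1)\,\omega_\nu.$$
Here $\l_1=1$ and $\l_\nu=y_\nu$, and \eqref{real} is immediate.
\end{ex}

\begin{ex}[order $r$, with $2\le r\le m$]\label{ex2}
Fix $\e\in\{0,1,-1\}$, and let $\sn x$ be $x$, $\sinh x$ or $\sin x$ accordingly. Let $f$ be a non-zero solution of $f''=\e f$. Take coordinates $\xi_1,\ldots,\xi_r$, functions $F_\mu(\xi_\mu)$ for $\mu\le r$, and constants $\xi_{r+1},\ldots,\xi_m$. For $1\le\mu\le m$ put
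$$q_\mu(z)=\prod_{\kappa\le r,\ \kappa\ne\mu}\sn(z-\xi_\kappa),\qquad\Delta_\mu=q_\mu(\xi_\mu),\qquad\sigma=\tfrac12(\xi_1+\cdots+\xi_r),$$
and assume $\Delta_\mu\ne0$. Then $q_1,\ldots,q_r$ form a basis of the $r$-dimensional space $\mathcal{P}$ spanned by the products of $r-1$ solutions of $f''=\e f$. Let $\vartheta$ be a $\mathcal{P}^*$-valued connection form over the product of the surfaces such that
\begin{equation}\label{conn}
\d\langle\vartheta,q\rangle=-\sum_{\nu>r}q(\xi_\nu)\,\omega_\nu\qquad\text{for each fixed }q\in\mathcal{P}.
\end{equation}
For $r=m$ this means $\vartheta=\d t$, with coordinates $t\in\mathcal{P}^*$. With $\eta_\mu:=\langle\vartheta,q_\mu\rangle$, set
\begin{align*}
g&=\sum_{\mu\le r}\Big(\frac{\Delta_\mu}{F_\mu}\d\xi_\mu^2+\frac{F_\mu}{\Delta_\mu}\eta_\mu^2\Big)+\sum_{\nu>r}\Delta_\nu g_\nu,\\
\f&=\sum_{\mu\le r}f(\xi_\mu-\sigma)\,\d\xi_\mu\wedge\eta_\mu+\sum_{\nu>r}f(\xi_\nu-\sigma)\,\Delta_\nu\,\omega_\nu.
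\end{align*}
The addition formulas show that $\l_\mu=f(\xi_\mu-\sigma)$ gives
\begin{equation}\label{model}
u_{\mu\nu}=\frac{\d\xi_\mu}{\sn(\xi_\nu-\xi_\mu)},\qquad p_{\mu\nu}=\frac{\sn'(\xi_\mu-\xi_\nu)}{\sn(\xi_\mu-\xi_\nu)}\,\d\xi_\mu,
\end{equation}
and that $\sn(\xi_\kappa-\xi_\mu)\,\partial q_\mu/\partial\xi_\kappa=\sn'(\xi_\kappa-\xi_\mu)\,q_\mu-q_\kappa$ for distinct $\mu,\kappa\le r$. Hence \eqref{conn} is equivalent to
\begin{equation}\label{deta}
\d\eta_\mu=\sum_{\kappa\ne\mu}\Big(p_{\kappa\mu}\wedge\eta_\mu-u_{\mu\kappa}\big(\tfrac{\partial}{\partial\xi_\mu}\big)\,\Omega_\kappa\Big)\qquad(\mu\le r),
\end{equation}
and \eqref{real} follows. By linearity and continuity, $\f$ is conformal Killing for every $f$.
\end{ex}

Let us identify the three types. If $\e=0$, the choice $f=1$ is a parallel form, so $g$ is K\"ahler. It is then of the form found in \cite{acg1}, and is orthotoric when $r=m$. If $\e=1$ and $f(x)=e^{\pm x}$, the form $e^{\pm3\sigma}\f$ is closed, with eigenvalues $e^{\pm\xi_\mu}$ for the metric $e^{\pm2\sigma}g$. This is the Kerr--NUT Ansatz of \cite{hoy1,hoy2}. The case $\e=-1$ is obtained formally from the previous one by taking the $\xi_\mu$ imaginary.

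\section{Linked triples and product metrics}

We begin with two ways of recognizing a product metric in the conformal class.

\begin{lemma}\label{split}
Let $J=B\sqcup B'$ with $B,B'$ non-empty. Assume that no linked triple meets both parts, and that $u_{ab}=0$ whenever $|a|$ and $|b|$ lie in different parts. If $n$ is odd, assume also that $0$ belongs to a linked triple contained in $B$. Then after a conformal change, $g$ is locally a Riemannian product and $\f$ is a sum of Killing forms of the two factors.
\end{lemma}

\begin{proof}
By \eqref{br}, the distributions $V=\bigoplus_BT_\mu$ and $V'=\bigoplus_{B'}T_\mu$ are integrable, so they define local product coordinates. Fix $0\ne\kappa\in B$ and $\nu\in B'$.

For $0\ne a\in\pm B$ and $b\in\pm B'$, the vanishing of $u_{ab}$ gives $s_{ab}=\partial_a\log|\l_a|=\partial_a\log|\l_b|$. So the ratios $\l_b/\l_\nu$ are annihilated by these $e_a$. In odd dimension they are also annihilated by $e_0$, which occurs in a bracket of such fields by \eqref{br}. Thus $s_{ab}=\partial_a\log|\l_\nu|$ for all $a\in\pm B$, and likewise $s_{ba}=\partial_b\log|\l_b|=\partial_b\log|\l_\kappa|$. It follows that $g=\l_\kappa^2g_1+\l_\nu^2g_2$, where $g_1,g_2$ are metrics on the two factors, and that the lines $\mathbb{C}e_a$ come from the factors.

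Let $X$ be a vector field on the first factor, and $Y$ one on the second factor which is proportional to $e_b$. Then
$$XY\log|\l_\kappa/\l_\nu|=XY\log|\l_\kappa/\l_b|+YX\log|\l_b/\l_\nu|=0.$$
So $\l_\kappa/\l_\nu$ is a product of functions on the two factors, and $g$ is conformal to a product metric. For this metric $s_{ab}=s_{ba}=0$, so by \eqref{lin}, $K=0$ and each eigenvalue depends only on its own factor.
\end{proof}

\begin{lemma}\label{sasaki}
Assume that $\nu>0$ belongs to no linked triple, that $u_{\nu b}=h_{\nu b}=0$ for all $b$, and that $u_{a\nu}\ne0$ for some $a$. Then $g$ is locally conformal to a product, one of whose factors is a Sasakian $3$-manifold.
\end{lemma}

\begin{proof}
Normalize $g$ by $\l_\nu=1$. Then $s_{\pm\nu,b}=0$, and all eigenvalues are constant along $T_\nu$. Thus $T_\nu^\perp$ is the vertical distribution of a local submersion onto a surface, with totally geodesic fibres. The flow of a basic horizontal field $Y$ maps fibres isometrically to fibres and preserves the $T_\mu$ and $\l_\mu$. It therefore preserves the vertical parts of the $1$-form $\beta$ and the vector field $U$ defined by
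$$\beta(e_a)=\tfrac12p_{a\nu},\qquad\beta|_{T_\nu}=0,\qquad U=i\sum_{|a|\ne\nu}u_{a\nu}\,e_{-a}.$$
Indeed, their components are given by \eqref{pu}, by $p_{0\nu}=0$, and by $u_{0\nu}=\l_\mu u_{0\mu}$ for any other $\mu>0$.

The vertical part of a bracket of horizontal fields is a multiple of $U$, and $\beta(U)=0$ by \eqref{kill} and \eqref{pu}. Hence $Y\lrcorner\,\d\beta=0$. Moreover $\beta$ is closed along the fibres, since $\mathcal{L}_Xg=2\beta(X)g$ on $T_\nu$ for vertical $X$. Write $\beta=\d f$ and replace $g$ by $e^{-2f}g$.

The submersion is now Riemannian, with totally geodesic fibres and curvature $\pm\Omega_\nu\otimes U$, where $U\ne0$ is recomputed for the new metric. The field $U$ is Killing on the fibres and is still invariant under the horizontal flows. By O'Neill's formulas \cite[Ch.~9]{besse}, the restriction of $R_{\nu,-\nu}$ to a fibre is a non-zero multiple of $\d U^\flat$. This restriction vanishes by Lemma \ref{weyl}, because $h_{\nu b}=0$. So $U$ is parallel along the fibres, $|U|$ is constant, and $\nabla_YU\in T_\nu$. Consequently $T_\nu\oplus\mathbb{R}U$ is parallel. On the corresponding factor, $U$ is a Killing field of constant length and $\d U^\flat$ is a non-zero constant multiple of $\Omega_\nu$. This factor is therefore Sasakian up to scale.
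\end{proof}

If $\tau_{abc}\ne0$, Lemma \ref{frame} and \eqref{nr} give
\begin{equation}\label{det}
\gamma_a\gamma_b+\gamma_b\gamma_c+\gamma_c\gamma_a=\frac{2\tau_{abc}^2(\l_a+\l_b+\l_c)}{(\l_a+\l_b)(\l_b+\l_c)(\l_c+\l_a)}\ne0.
\end{equation}
Hence the system
\begin{equation}\label{sys}
\gamma_b(x_c-x_a)+\gamma_c(x_b-x_a)=0,\qquad\gamma_a(x_c-x_b)+\gamma_c(x_a-x_b)=0
\end{equation}
forces $x_a=x_b=x_c$.

We call a linked triple $T$ {\em flat} if $h_{\mu\nu}=0$ for all distinct $\mu,\nu\in T$.

\begin{lemma}\label{triple}
Let $T$ be a linked triple.
\begin{itemize}
\item[$(i)$] $h_{\mu\nu}=0$ for $\mu\in T$ and $\nu\notin T$.
\item[$(ii)$] If $T$ is not flat, then for each non-zero $\mu\in T$ there is $\kappa\in T$ with $h_{\mu\kappa}\ne0$.
\item[$(iii)$] If $T$ is flat, some modified Weyl tensor has $\bigoplus_{\mu\in T}T_\mu$ in its kernel.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion $(i)$ follows from \eqref{t0} and its cyclic permutations. After changing orientations, we may assume $T=\{a,b,c\}$ with $a,b>0$ and $\tau_{abc}\ne0$. Modify $W$ so that $w_{ab}=w_{bc}=w_{ca}=0$.

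$(ii)$ This is clear if $c=0$. Otherwise, compare \eqref{t2} for the orderings $(a,b,c)$ and $(a,c,b)$:
$$(\l_a+\l_c)(k_b+h_{ab}-h_{bc})=(\l_a+\l_b)(k_c+h_{ac}-h_{bc}).$$
The cyclic sum of this relation is
$$(\l_b-\l_c)h_{bc}+(\l_c-\l_a)h_{ca}+(\l_a-\l_b)h_{ab}=0.$$
So if two of the three functions $h$ vanish, then $T$ is flat.

$(iii)$ Equations \eqref{t2} and \eqref{t3} give $C_a(e_b,e_c)=\gamma_ck_b=-(\gamma_b+\gamma_c)k_a$, and likewise $\gamma_ck_a=-(\gamma_a+\gamma_c)k_b$. By \eqref{det}, $k_a=k_b=0$ and $C_a(e_b,e_c)=C_b(e_c,e_a)=0$. By symmetry $k_c=0$ if $c\ne0$. For $|d|\notin T$, equation \eqref{t1} and $(i)$ show that $(w_{ad},w_{bd},w_{cd})$ solves \eqref{sys}. These three functions are thus equal, and we remove them by choosing $x_d$.
\end{proof}

\begin{prop}\label{linked}
Let $n\ge7$. Assume that there is a linked triple, which contains $0$ if $n$ is odd. Then either $g$ is conformally flat, or the conclusion of Lemma \ref{split} or of Lemma \ref{sasaki} holds.
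\end{prop}

\begin{proof}
{\em Case 1: some such triple $B$ is not flat.} Since $n\ge7$, the set $B':=J\setminus B$ is non-empty. We check the hypotheses of Lemma \ref{split}.

By Lemma \ref{triple} $(i)$ and $(ii)$, a second linked triple containing one non-zero index of $B$ contains all of them. It is then of the form $\{\mu,\kappa,\nu\}$, with $B=\{0,\mu,\kappa\}$. But then $h_{\mu\nu}=h_{\kappa\nu}=0\ne h_{\mu\kappa}$, which contradicts Lemma \ref{triple} $(ii)$. So other linked triples can meet $B$ only in $0$.

Let $\mu,\kappa\in B$ with $h_{\mu\kappa}\ne0$, and let $\nu\in B'$. Equation \eqref{b3} for $(\mu,\kappa,\nu)$ gives $u_{\mu\nu}=0$. For $(\nu,\mu,\kappa)$ it gives $p_{\nu\mu}=p_{\nu\kappa}$, whence $u_{\nu\mu}=0$ by Lemma \ref{ric} $(ii)$. This finishes the case of even $n$.

Suppose $B=\{0,\mu,\kappa\}$. By \eqref{br}, the sections of $V'=\bigoplus_{B'}T_\nu$ are infinitesimal symmetries of the distribution $T_\kappa^\perp$, and their brackets lie in $V'\oplus T_0$. No non-zero multiple of $e_0$ is such a symmetry, since $[e_0,T_\mu]$ has a component in $T_\kappa$. Hence $V'$ is integrable. By \eqref{br} again, $u_{0\nu}=0$ and no other linked triple contains $0$.

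{\em Case 2: all such triples are flat.} Choose one, and a modified Weyl tensor as in Lemma \ref{triple} $(iii)$. Let $B$ be the set of all $\mu$ for which $T_\mu$ lies in its kernel, and let $B':=J\setminus B$. Then $B$ has at least three elements and $0\notin B'$. If $B'=\emptyset$, then $g$ is conformally flat. So assume $B'\ne\emptyset$.

We first show that a linked triple $T$ which meets $B$ is contained in $B$. It is flat, by Lemma \ref{triple} $(ii)$ and the assumption of Case 2. Hence a second modified Weyl tensor, differing from ours by functions $x_b$, has $\bigoplus_TT_\mu$ in its kernel. If $T\not\subset B$, pick $\mu\in T\cap B$ and $\kappa\in B\setminus T$. Then $x_\nu=-x_\kappa$ for all $\nu\in T$, and $x_\nu=-x_\mu$ for all $\nu\ne\mu$. Thus all $x_\nu$ vanish and $T\subset B$, a contradiction.

Next fix $a\in\pm B'$. Equation \eqref{b1} gives $z_b+z_c=0$ for separated $b,c\in\pm B$, so $z_b=0$ for $b\in\pm B$. Then \eqref{b1} and \eqref{b2} give
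\begin{equation}\label{umb}
-s_{ab}\,w_{-a,c}=z_c,\qquad-s_{ab}\,k_a=z_a\qquad(b\in\pm B,\ c\in\pm B',\ |c|\ne|a|).
\end{equation}
One of the functions $k_a$, $w_{-a,c}$ is non-zero because $|a|\notin B$. So $s_{ab}$ does not depend on $b\in\pm B$, and $u_{ab}=0$.

Now fix $a\in\pm B$. Equation \eqref{b1} with one index in $\pm B$ and one in $\pm B'$ gives $z_c=z_{-c}$ for $c\in\pm B'$. For separated $b,c\in\pm B'$, we compare \eqref{b1} for $(b,c)$ and $(-b,-c)$, and we also use \eqref{b3} and \eqref{lin}. This yields
$$(u_{ab}+u_{ac})\,w_{bc}=0,\qquad(\l_bu_{ab}-\l_cu_{ac})\,h_{bc}=0.$$
Suppose $w_{bc}\ne0$, so that $u_{ac}=-u_{ab}$. If $h_{bc}\ne0$, then $(\l_b+\l_c)u_{ab}=0$. If $h_{bc}=0$, then $w_{b,-c}\ne0$ and $u_{ac}=u_{ab}$. In both cases $u_{ab}=0$.

If $u_{a\nu}=0$ for all $a\in\pm B$ and $\nu\in B'$, then Lemma \ref{split} applies. Otherwise choose $\nu\in B'$ for which this fails. We have just seen that $w_{\nu c}=0$ for all $c$. Thus $h_{\nu c}=0$ and $k_\nu\ne0$. Take $a=\nu$ in \eqref{umb}. We get $z_c=0$ for all $c\ne\pm\nu$, so \eqref{b2} shows that $s_{\nu c}$ does not depend on $c$, and $u_{\nu c}=0$. Finally, a linked triple containing $\nu$ would lie in $B'$. Then \eqref{t1} with $a=\nu$ and $d\in B$ gives $y=0$, and \eqref{t3} gives $(\gamma_b+\gamma_c)k_\nu=0$. This is impossible, since $\gamma_b+\gamma_c=g([e_b,e_c],e_\nu)\ne0$. Lemma \ref{sasaki} therefore applies.
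\end{proof}

The hypothesis $n\ge7$ serves to make $B'$ non-empty in Case 1. In dimension $6$ a linked triple exhausts $J$, as happens for invariant Killing forms on the flag manifold $\mathrm{SU}(3)/T^2$.

\section{The classification}

\begin{thm}\label{main}
Let $\f$ be a non-resonant conformal Killing $2$-form on a Riemannian manifold $(M,g)$ of dimension $n\ge7$. Every point of a dense open subset of $M$ has a neighbourhood on which, after a conformal change of $(g,\f)$, one of the following holds.
\begin{itemize}
\item[$(1)$] The metric $g$ is flat.
\item[$(2)$] The metric $g$ is a Riemannian product. Either $\f$ is a sum of Killing forms of the two factors, or one factor is a Sasakian $3$-manifold.
\item[$(3)$] $n$ is odd, $g=\d t^2+\sum_jf_j(t)^2g_j$ and $\f=\sum_jf_j(t)^3\f_j$, where $\f_j$ is a Killing form of $g_j$.
\item[$(4)$] $n$ is odd and $\f$ is closed.
\item[$(5)$] $n$ is even and $(g,\f)$ is given by Example \ref{ex1} or Example \ref{ex2}.
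\end{itemize}
\end{thm}

The metrics in $(4)$ are described explicitly in \cite{hoy2}. In view of Proposition \ref{linked}, the theorem follows from the next two propositions.

\begin{prop}
If $n\ge7$ is odd and $0$ belongs to no linked triple, then $(3)$ or $(4)$ holds.
\end{prop}

\begin{proof}
We have $u_{0b}=2P_0/\l_b$. By \eqref{br}, $\d\theta_0\equiv2P_0\,\psi$ modulo $\theta_0$, where $\psi:=\sum_{\mu>0}\l_\mu^{-1}\theta_\mu\wedge\theta_{-\mu}$.

Assume first that $P_0\ne0$. Then $\d\psi\equiv\alpha\wedge\psi$ modulo $\theta_0$, for some $1$-form $\alpha$. Let $a,b,c$ be non-zero and separated. Evaluating on $(e_a,e_b,e_c)$ gives $(\l_a+\l_b+\l_c)\tau_{abc}=0$, so there are no linked triples. Evaluating on $(e_a,e_{-b},e_b)$ and using \eqref{lin} gives $\alpha(e_a)=\partial_a\log|\l_a^2/\l_b|$. Hence $\partial_a(\l_b/\l_c)=0$.

Now apply $[e_{-a},e_a]$ to $\l_b/\l_c$. The result is zero. By \eqref{kill} and what we just proved, all components of this bracket other than $-u_{0a}e_0$ annihilate $\l_b/\l_c$. So $\partial_0(\l_b/\l_c)=0$ as well. Since $\tau_{a,b,-b}=\partial_a\l_b$, we conclude that $\d\f=3\tau=3\beta\wedge\f$ for some $1$-form $\beta$. Then $\d\beta\wedge\f=0$, and $\d\beta=0$ because $\f$ has rank at least $6$. This gives $(4)$.

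Assume now that $P_0=0$. Then $T_0^\perp$ is integrable, and after a conformal change $\theta_0=\d t$. Thus $s_{a0}=0$, i.e. $K=0$. The flow of $e_0$ preserves each $T_\mu$ and the metric $\l_\mu^{-2}g$ on it. The level sets of $t$ have principal curvatures $x_a=\partial_0\log|\l_a|$. By \eqref{dec} and Lemma \ref{weyl}, $R_{0a}$ vanishes on $(e_{-b},e_b)$ and on $(e_b,e_c)$, for separated non-zero indices. The Codazzi equation therefore gives $(x_a-x_b)u_{ab}=0$ and the system \eqref{sys}.

Consider the equivalence relation on $\{1,\ldots,m\}$ generated by the linked triples and the pairs with $u_{\mu\nu}\ne0$. We have shown that $x_\mu$ depends only on the class of $\mu$. For indices in different classes, $s_{ab}=\partial_a\l_b=0$ by \eqref{lin}. Hence the classes split each level set as a Riemannian product, and $\f$ as a sum of Killing forms of the factors. Finally, $\partial_a\l_a=0$ and $[e_0,e_a]\in\mathbb{C}e_a$, so each $x_\mu$ is a function of $t$ alone. This gives $(3)$.
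\end{proof}

\begin{prop}\label{even}
If $n\ge6$ is even and there are no linked triples, then either $(5)$ or the conclusion of Lemma \ref{split} holds.
\end{prop}

\begin{proof}
We use the real $1$-forms of Section \ref{sex}. For distinct indices, \eqref{quad} becomes
\begin{equation}\label{star}
\l_\nu\,u_{\mu\nu}\otimes u_{\kappa\nu}=\l_\kappa\,u_{\mu\kappa}\otimes u_{\kappa\nu}+\l_\mu\,u_{\mu\nu}\otimes u_{\kappa\mu}.
\end{equation}

{\em Step 1: the order.} Write $\mu\to\nu$ if $u_{\mu\nu}\ne0$, and call $\mu$ {\em active} if $\mu\to\nu$ for some $\nu$. For distinct $\mu,\kappa,\nu$, identity \eqref{star} has three consequences.
\begin{itemize}
\item If $\mu\to\kappa\to\nu$, then $\mu\to\nu$.
\item If $\mu\to\nu$ and $\kappa\to\nu$, then $\mu\to\kappa$ or $\kappa\to\mu$.
\item If $\mu\to\kappa\to\nu$, then $\kappa\to\mu$. Otherwise $\l_\nu u_{\mu\nu}=\l_\kappa u_{\mu\kappa}$, so $p_{\mu\nu}=p_{\mu\kappa}$ by \eqref{lin}, contrary to Lemma \ref{ric} $(ii)$.
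\end{itemize}
If the underlying undirected graph is disconnected, Lemma \ref{split} applies. If it is connected, these rules show that every active index points to all other indices. Let $1,\ldots,r$ be the active ones. All ratios of eigenvalues are constant along $T_\nu$ for $\nu>r$.

We shall use the following remark. Suppose that a function $\xi$ satisfies $0\ne\d\xi\in T_\mu^*$ and $\nabla\d\xi(e_\mu,e_\mu)=0$. Define $\eta\in T_\mu^*$ by $\Omega_\mu=\d\xi\wedge\eta$. Then
\begin{equation}\label{rem}
\d\log|\d\xi|^2+\sum_{\kappa\ne\mu}p_{\kappa\mu}\in\mathbb{R}\,\d\xi,\qquad\d\eta=\sum_{\kappa\ne\mu}\Big(p_{\kappa\mu}\wedge\eta-\frac{u_{\mu\kappa}}{\d\xi}\,\Omega_\kappa\Big),
\end{equation}
provided the $u_{\mu\kappa}$ are multiples of $\d\xi$. The components along $T_\mu$ follow from the fact that $\nabla\d\xi$ is a multiple of $g$ on $T_\mu$, and the others follow from \eqref{real}.

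{\em Step 2: order one.} Let $r=1$ and normalize by $\l_1=1$. Each $\l_\nu$ is constant along the $T_\kappa$, $\kappa\ge2$, so it is annihilated by $[e_{-\kappa},e_\kappa]$. By \eqref{kill}, all $\d\l_\nu$ are proportional, so the $\l_\nu$ are functions of $z:=\l_2$. Lemma \ref{ric} $(i)$ gives $S(e_1,e_1)=0$ and $\nabla\d\l_\nu(e_1,e_1)=0$. Hence $\l_\nu$ is affine in $z$. By \eqref{real}, the restriction of $(\l_\nu^2-1)^{-1}g$ to $T_\nu$ comes from the surface of leaves of $T_\nu^\perp$. Together with \eqref{rem}, this gives Example \ref{ex1}.

{\em Step 3: separation of variables.} From now on $r\ge2$, the indices $\mu,\kappa$ are active, and $\nu$ is any third index. By \eqref{star}, $u_{\mu\nu}$ is a multiple of $u_{\mu\kappa}$. So the forms $u_{\mu\,\cdot}$ span a line field in $T_\mu^*$. The formula for $D_au_{bc}$ in Lemma \ref{ric} $(iii)$ says that
\begin{equation}\label{du}
\d u_{\mu\nu}=0\quad\text{on }T_\mu\times T_\rho,\qquad\rho\ne\mu,\nu.
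\end{equation}
This, \eqref{br} and \eqref{kill} show that the kernel of the line field is integrable. So there are functions $\xi_\mu$ with $u_{\mu\rho}=\d\xi_\mu/v_{\mu\rho}$ for all $\rho\ne\mu$.

By \eqref{pu}, the ratios of the eigenvalues, and hence the $v_{\mu\rho}$, are functions of $\xi_1,\ldots,\xi_r$. By \eqref{du}, $v_{\mu\kappa}$ depends only on $\xi_\mu$ and $\xi_\kappa$, and $v_{\mu\nu}$ depends only on $\xi_\mu$ if $\nu>r$. Write $\delta_\mu=\partial/\partial\xi_\mu$. We compute $p_{\mu\nu}-p_{\mu\kappa}$ in two ways, from Lemma \ref{ric} $(i)$ and from \eqref{lin} and \eqref{star}:
\begin{equation}\label{cal}
\frac{p_{\mu\nu}-p_{\mu\kappa}}{\d\xi_\mu}=\delta_\mu\log\Big|\frac{v_{\mu\nu}}{v_{\mu\kappa}}\Big|=-\frac{v_{\kappa\nu}}{v_{\kappa\mu}v_{\mu\nu}}.
\end{equation}
Apply $\delta_\kappa$ and use \eqref{cal} with $\mu,\kappa$ exchanged. This gives the Liouville equation
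\begin{equation}\label{liou}
\delta_\mu\delta_\kappa\log|v_{\mu\kappa}|=-\frac1{v_{\mu\kappa}v_{\kappa\mu}}.
\end{equation}
Its right-hand side is symmetric, so $-v_{\mu\kappa}/v_{\kappa\mu}$ is a product of functions of one variable. If $r\ge3$, the antisymmetry of \eqref{cal} in $\kappa,\nu$ shows that these quotients form a multiplicative cocycle. In all cases we can thus reparametrize each $\xi_\mu$ so that $v_{\mu\kappa}=-v_{\kappa\mu}$. By \eqref{pu}, $u_{\mu\kappa}$ and $u_{\kappa\mu}$ are partial differentials of the same function. Hence $v_{\mu\kappa}$ depends only on $\xi_\kappa-\xi_\mu$.

Equation \eqref{cal} now reads
\begin{equation}\label{sub}
v_{\mu\kappa}\,\delta_\mu v_{\mu\nu}-v_{\mu\nu}\,\delta_\mu v_{\mu\kappa}=v_{\kappa\nu}.
\end{equation}
Applying $\delta_\mu$ gives $\delta_\mu^2v_{\mu\nu}/v_{\mu\nu}=\delta_\mu^2v_{\mu\kappa}/v_{\mu\kappa}$. The left side does not depend on $\xi_\kappa$, and the right side is a function of $\xi_\kappa-\xi_\mu$. So both equal a constant $\e$, the same for all indices. After a common rescaling of the $\xi_\mu$ we have $\e\in\{0,\pm1\}$. Equation \eqref{liou} becomes $(\delta_\mu v_{\mu\kappa})^2-\e v_{\mu\kappa}^2=1$. Translating $\xi_\kappa$, and reversing the orientation of $T_\kappa$ if necessary, we get $v_{1\kappa}=\sn(\xi_\kappa-\xi_1)$. Then \eqref{sub} gives $v_{\mu\kappa}=\sn(\xi_\kappa-\xi_\mu)$ for all active indices.

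{\em Step 4: the eigenvalues.} Identity \eqref{star} takes the form
\begin{equation}\label{interp}
\l_\nu v_{\mu\kappa}=\l_\kappa v_{\mu\nu}-\l_\mu v_{\kappa\nu}.
\end{equation}
So at each point there is a unique solution $f$ of $f''=\e f$ with $\l_\mu=f(\xi_\mu-\sigma)$ for all $\mu\le r$. By \eqref{model}, a solution $f$ which is independent of the point already produces the correct forms $u_{\mu\kappa}$. Comparing with \eqref{pu}, we see that $\delta_\mu f$ is proportional to $f$. After a conformal change, $f$ is therefore independent of the point.

Let $\nu>r$ and $v:=v_{1\nu}$, and denote $\delta_1$ by a prime. By \eqref{model} and \eqref{cal}, $p_{1\nu}=(v'/v)\,\d\xi_1$. So \eqref{lin} gives
$$\l_\nu=2v\l_1'-v'\l_1,\qquad2v\l_\nu'=v'\l_\nu+\l_1.$$
Since $4\l_1''=\e\l_1$ and $v''=\e v$, this implies $v'^2-\e v^2=1$. For a suitable orientation of $T_\nu$ we thus have $v=\sn(\xi_\nu-\xi_1)$, with $\xi_\nu$ constant. Now \eqref{sub} and \eqref{interp} give $v_{\mu\nu}=\sn(\xi_\nu-\xi_\mu)$ and $\l_\nu=f(\xi_\nu-\sigma)$. Hence \eqref{model} holds for every active $\mu$ and every $\nu\ne\mu$.

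{\em Step 5: the metric.} As functions of $\xi_\mu$, both $\l_\mu$ and $\l_\nu$ solve $4\l''=\e\l$, and their Wronskian is non-zero. Lemma \ref{ric} $(i)$ then gives
\begin{equation}\label{hess}
\nabla\d\xi_\mu(e_\mu,e_\mu)=0,\qquad S(e_\mu,e_\mu)=-\e\,\d\sigma(e_\mu)^2.
\end{equation}
By \eqref{rem} and \eqref{model}, $|\d\xi_\mu|^2=F_\mu(\xi_\mu)/\Delta_\mu$, and the forms $\eta_\mu$ defined by $\Omega_\mu=\d\xi_\mu\wedge\eta_\mu$ satisfy \eqref{deta}. For $\nu>r$, \eqref{real} shows that the restriction of $\Delta_\nu^{-1}g$ to $T_\nu$ comes from a surface. Defining $\vartheta$ by $\langle\vartheta,q_\mu\rangle=\eta_\mu$, we obtain \eqref{conn}. This is Example \ref{ex2}.
\end{proof}

\begin{coro}
Let $n=2m\ge8$, and assume that no open subset of $(M,g)$ is conformal to a Riemannian product. If $\f$ is a non-resonant conformal Killing $2$-form, then the $2^m$ local almost complex structures defined by its eigenplanes are integrable. Moreover, near each point of a dense open set, $\f$ is preserved up to a factor by a non-zero conformal vector field.
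\end{coro}

\begin{proof}
Only case $(5)$ can occur. There are then no linked triples, and the vector fields dual to the connection form preserve $g$ and $\f$.
\end{proof}

\section{Einstein metrics}

We say that $\f$ has {\em maximal order} if, for each $\mu$, the differential of some ratio $\l_\nu/\l_\mu$ is non-zero on $T_\mu$. For closed forms this means that the eigenvalues are functionally independent, which is the hypothesis of the uniqueness theorem in \cite{hoy1,kfk}.

\begin{thm}\label{einstein}
Let $(M,\hat g)$ be an Einstein manifold of dimension $2m\ge8$, no open subset of which is conformal to a Riemannian product. Assume that it carries a non-resonant conformal Killing $2$-form of maximal order. Then near each point of a dense open set, either $\hat g$ is an orthotoric K\"ahler--Einstein metric, or $\hat g$ carries a closed conformal Killing $2$-form with $m$ functionally independent eigenvalues. In the second case $\hat g$ is a Kerr--NUT--(A)dS metric by \cite{hoy1,kfk}.
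\end{thm}

\begin{proof}
By Theorem \ref{main}, $\hat g=\psi^{-2}g$ with $g$ as in Example \ref{ex2} and $r=m$. The Einstein condition says that $L\psi$ is a multiple of $g$. We use the classical fact that a metric admitting a non-constant function with pure trace Hessian is somewhere a warped product over an interval, hence conformal to a product \cite{br}. In particular, $\hat g$ is locally the only Einstein metric in its conformal class, up to scale. The reflections $t\mapsto2t_0-t$ are isometries of $g$, so they preserve $\psi$. Therefore $\psi$ depends only on the $\xi_\mu$.

For a function $G$ of the $\xi_\mu$ and $\mu\ne\kappa$, Lemma \ref{frame} and \eqref{model} give
$$\nabla\d G(e_\mu,e_{\pm\kappa})=\Big(\delta_\mu\delta_\kappa G+\frac{\sn'(\xi_\kappa-\xi_\mu)\pm1}{2\sn(\xi_\kappa-\xi_\mu)}\,(\delta_\kappa G-\delta_\mu G)\Big)\,\d\xi_\mu(e_\mu)\,\d\xi_\kappa(e_{\pm\kappa}).$$
Take for $G$ a third eigenvalue, and use Lemma \ref{ric} $(iii)$ and \eqref{hess}. We find that $S+\e\,\d\sigma^2$ is diagonal, i.e. a combination of the restrictions of $g$ to the $T_\mu$. Taking $G=\psi$, we then see that $\psi$ is a function of $\sigma$ with $\psi''=\e\psi$. Taking $G=\sigma$ shows that $\nabla\d\sigma$ is diagonal.

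Put $N:=|\d\sigma|^2=\frac14\sum F_\kappa/\Delta_\kappa$ and $E:=\sum\delta_\mu$. Since $\nabla\d\sigma(\nabla\sigma,\cdot)=\frac12\d N$, the eigenvalue of $\nabla\d\sigma$ on $T_\mu$ is $\delta_\mu N$. Each summand of $N$ satisfies
\begin{equation}\label{epd}
\delta_\mu\delta_\nu\big(\sn(\xi_\mu-\xi_\nu)\,G\big)=0\qquad(\mu\ne\nu),
\end{equation}
and therefore so do $N$ and $EN$. Using \eqref{model} and \eqref{epd}, we obtain
$$\operatorname{div}\nabla\d\sigma=\sum_\mu\Big(\delta_\mu^2N\,\d\xi_\mu+\sum_{\nu\ne\mu}(\delta_\mu N-\delta_\nu N)\,p_{\mu\nu}\Big)=\d(EN)-2(m-1)\e N\,\d\sigma.$$
On the other hand, $\operatorname{div}\nabla\d\sigma=2\,\d(EN)+\Ric(\nabla\sigma,\cdot)$. So the diagonal tensor $\Ric+2(m-1)\e\,\d\sigma^2$ has eigenvalue $-2\delta_\mu EN$ on $T_\mu$.

The Einstein condition thus says that $(m-1)\psi'\,\delta_\mu N-\psi\,\delta_\mu EN$ does not depend on $\mu$. Equivalently,
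$$EN=c(\sigma)\,N+b(\sigma),\qquad c:=(m-1)\,\psi'/\psi,$$
for some function $b$. Inserting this in \eqref{epd} gives
$$2c'\,(\delta_\mu N+\delta_\nu N)+c''N+b''-4\e b=0\qquad(\mu\ne\nu).$$
Where $c'\ne0$, all the $\delta_\mu N$ are equal, because $m\ge3$. Then $\nabla\d\sigma$ is pure trace, which is excluded. So $\psi'/\psi$ is constant, and its square is $\e$. Up to scale, either $\e=0$ and $\psi=1$, or $\e=1$ and $\psi=e^{\pm\sigma}$. These are the two cases identified after Example \ref{ex2}.
\end{proof}

In dimension $4$ there are further Einstein metrics of this kind, namely the Riemannian Pleba\'nski--Demia\'nski metrics (cf. \cite{acg2}). Kubiz\v n\'ak and Krtou\v s \cite{kk} observed that the attempt to generalize them by rescaling the higher-dimensional Kerr--NUT Ansatz produces only space forms. Theorem \ref{einstein} shows, without any Ansatz, that in even dimensions $n\ge8$ no such generalization carries a non-resonant conformal Killing form of maximal order, unless it is somewhere conformal to a product.

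\end{document}
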